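# Changepoint detection in random coefficient autoregressions with two moments and arbitrary heteroskedasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the null distributions of weighted CUSUM statistics for a change in the deterministic part of the coefficient of a Random Coefficient AutoRegressive (RCA) sequence. Only two moments are required, and no density. The innovations are independent, but their laws may change at every point in time, so the series can move between stationary and explosive behaviour in any order. In this generality, the weighted test has the correct asymptotic size and the studentised CUSUM obeys a Darling–Erdős theorem, uniformly in the parameters. Rényi statistics need one further condition at the end of the sample, and we show by example that it cannot be omitted. Under homoskedasticity, we give a necessary and sufficient tail condition for the Darling–Erdős theorem with the usual deterministic standardisation.

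## 1. Introduction

Consider the RCA(1) sequence
$$
y_i=(\beta_i+\epsilon_{i,1})y_{i-1}+\epsilon_{i,2},\qquad 1\le i\le N, \tag{1.1}
$$
started at $y_0$. We study tests of
$$
H_0:\ \beta_1=\dots=\beta_N=\beta \tag{1.2}
$$
against a change in $\beta_i$ at an unknown date.

CUSUM tests for stationary RCA sequences go back to Lee et al. (2003) and Aue (2004). The work closest to ours is Horváth and Trapani (2021), henceforth HT. They use weighted least squares (WLS) and obtain three types of limit theorem: for weighted, standardised and Rényi statistics. These hold whether or not $y_i$ is stationary. HT assume four moments, a bounded density for $\epsilon_{i,2}$ in nonstationary regimes, and finitely many i.i.d. regimes of length proportional to $N$.

The journal version (Horváth and Trapani, 2023a) also covers conditional volatility, and Horváth, Trapani and VanderDoes (2024) treat the likelihood ratio statistic. For sequential monitoring, Horváth and Trapani (2023b) need $\nu>2$ moments, and again a bounded density under nonstationarity. For linear regressions, Horváth, Rice and Zhao (2025) allow abrupt and smooth variance changes, with more than four moments.

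More is known for i.i.d. sums. Einmahl (1989) proved that the theorem of Darling and Erdős (1956) holds if and only if $E\epsilon^2I\{|\epsilon|>t\}=o(1/\ln\ln t)$. Csörgő, Szyszkowicz and Wang (2003) showed that self-normalisation removes this condition; see Csörgő and Hu (2013) for changes in the mean.

*Contribution of this paper*

We make four contributions.

First, we reduce the moment requirement to finite variances and remove the density assumption. Second, we dispense with regimes: the law of the innovations may depend on $i$ and $N$ in any way, subject to a lower bound on the variances and a square integrable envelope. The results are therefore uniform, also across the boundary between stationarity and explosiveness. Third, we show that the Darling–Erdős theorem of HT under homoskedasticity holds exactly when a condition of Einmahl's type does, whereas its studentised version needs no such condition. Fourth, we show that the Rényi limit can fail in our general setting, and give a sufficient condition which covers the setting of HT.

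The main difficulty is that the cumulated variance of the WLS scores depends on the path of $y_i$, and need not have a deterministic limit. Moreover, at the end of the sample the scores are summed backwards, so they do not form a martingale. We show that each innovation has little influence on the cumulated variance, which is therefore asymptotically independent of the driving Wiener process. For this we combine the martingale form of Lindeberg's method (e.g. Bolthausen, 1982) with resampling of single coordinates, as in Efron and Stein (1981). The idea that a sharp approximation is needed only where the sums are large is due to Einmahl (1989); see also Dierickx and Einmahl (2016).

Section 2 defines the statistics. Sections 3 and 4 treat the homoskedastic and the heteroskedastic case, and Section 5 concludes. Lemmas and proofs are in Appendices A and B.

NOTATION. $W$ is a Wiener process, $\mathbb B$ a Brownian bridge and $\varphi$ the standard normal density. We write $\overset{\mathcal D}{\to}$ for convergence in distribution, $\ln^-x=\max(-\ln x,0)$, and "w.h.p." for "with probability tending to one". The constants $c,C\in(0,\infty)$ may change from line to line.

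## 2. The test statistics

Let
$$
p_i=\frac{y_{i-1}^2}{1+y_{i-1}^2},\qquad q_i=\frac{y_{i-1}}{1+y_{i-1}^2},\qquad A_k=\sum_{i\le k}p_i .
$$
The WLS estimators before and after $k$ are
$$
\widehat\beta_{k,1}=\frac1{A_k}\sum_{i\le k}q_iy_i,\qquad \widehat\beta_{k,2}=\frac1{A_N-A_k}\sum_{i>k}q_iy_i .
$$
A statistic involving a zero denominator is set to zero. With $k(t)=\lfloor (N+1)t\rfloor$, the CUSUM process is
$$
Q_N(t)=N^{1/2}t(1-t)\big(\widehat\beta_{k(t),1}-\widehat\beta_{k(t),2}\big),\qquad 0<t<1 .
$$

**Assumption 2.1.** The weight $w:(0,1)\to(0,\infty)$ is bounded away from zero on compact sets, nondecreasing near $0$ and nonincreasing near $1$.

**Assumption 2.2.** The integers $r_1=r_1(N)$ and $r_2=r_2(N)$ tend to infinity and are $o(N)$.

As usual, weights are classified by
$$
I(w,c)=\int_0^1\frac1{t(1-t)}\exp\Big(-\frac{cw^2(t)}{t(1-t)}\Big)dt .
$$
For $w(t)=(t(1-t))^\kappa$ with $0\le\kappa<1/2$, this is finite for all $c>0$.

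Under heteroskedasticity we use the residual scores $\widehat\xi_i=q_i(y_i-\widehat\beta_{N,1}y_{i-1})$. Put
$$
\widehat M_k=\sum_{i\le k}\widehat\xi_i=\frac{A_k(A_N-A_k)}{A_N}\big(\widehat\beta_{k,1}-\widehat\beta_{k,2}\big),\qquad B_k=\sum_{i\le k}\widehat\xi_i^{\,2},\qquad \theta_k=\frac{A_k}{A_N}.
$$
The weighted statistic and its simulated counterpart are
$$
V_N=\sup_{0<t<1}\frac{|\widehat M_{k(t)}|}{N^{1/2}w(t)},\qquad V_N^*=\sup_{0<t<1}\frac{|W(B_{k(t)})-\theta_{k(t)}W(B_N)|}{N^{1/2}w(t)},
$$
where $W$ is independent of the data. The $p$-value is $P_N=P\{V_N^*\ge V_N\mid y_0,\dots,y_N\}$. The studentised CUSUM is
$$
T_k=\frac{|\widehat M_k|}{\big((1-\theta_k)^2B_k+\theta_k^2(B_N-B_k)\big)^{1/2}},\qquad 1\le k<N .
$$
Up to indexing conventions, these are the feasible procedures in Section 4.1 of HT.

For $\kappa>1/2$, we measure the distance from the endpoints in units of variance, and use the Rényi statistic
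$$
R_N=\max\Big\{\max_{r_1\le k\le N/2}\Big(\frac{B_{r_1}}{B_k}\Big)^{\kappa-1/2}T_k,\ \max_{N/2<k\le N-r_2}\Big(\frac{B_N-B_{N-r_2}}{B_N-B_k}\Big)^{\kappa-1/2}T_k\Big\}.
$$
Finally, let
$$
a_N=(2\ln\ln N)^{1/2},\qquad b_N=2\ln\ln N+\tfrac12\ln\ln\ln N-\tfrac12\ln\pi ,
$$
and let $\mathfrak a_1,\mathfrak a_2$ be independent copies of $\mathfrak a=\sup_{t\ge1}|W(t)|/t^\kappa$.

## 3. Testing for a change under homoskedasticity

**Assumption 3.1.** (i) $y_0$, $\{\epsilon_{i,1}\}$ and $\{\epsilon_{i,2}\}$ are independent, and neither they nor $\beta$ depend on $N$; (ii) for $m=1,2$, the $\epsilon_{i,m}$ are i.i.d. with mean zero and variance $\sigma_m^2\in(0,\infty)$.

If $E\ln|\beta+\epsilon_{1,1}|<0$, then (1.1) has a stationary solution $\bar y_i$ (Aue, Horváth and Steinebach, 2006), and we set
$$
\pi_0=E\frac{\bar y_0^2}{1+\bar y_0^2},\qquad \pi_1=E\frac{\bar y_0^4}{(1+\bar y_0^2)^2},\qquad \pi_2=E\frac{\bar y_0^2}{(1+\bar y_0^2)^2}.
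$$
Otherwise we set $\pi_0=\pi_1=1$ and $\pi_2=0$. Define
$$
\eta^2=\frac{\pi_1\sigma_1^2+\pi_2\sigma_2^2}{\pi_0^2},\qquad \mathcal L(t)=\sum_{m=1}^2\pi_mE\epsilon_{1,m}^2I\{|\epsilon_{1,m}|>t\}.
$$

**Theorem 3.1.** *Let $H_0$ and Assumption 3.1 hold.*

*(i) Under Assumption 2.1, if $I(w,c)<\infty$ for some $c>0$, then*
$$
\sup_{0<t<1}\frac{|Q_N(t)|}{w(t)}\overset{\mathcal D}{\to}\eta\sup_{0<t<1}\frac{|\mathbb B(t)|}{w(t)} .
$$
*(ii) The relation*
$$
\lim_{N\to\infty}P\Big\{\frac{a_N}{\eta}\max_{1\le k<N}\Big(\frac{k(N-k)}N\Big)^{1/2}|\widehat\beta_{k,1}-\widehat\beta_{k,2}|\le x+b_N\Big\}=\exp(-2e^{-x}) \tag{3.1}
$$
*holds for all $x$ if and only if*
$$
\mathcal L(t)\ln\ln t\to0\qquad(t\to\infty). \tag{3.2}
$$
*(iii) Let Assumption 2.2 hold, $r=\min(r_1,r_2)$ and $r/r_m\to\gamma_m$. Then, for $\kappa>1/2$,*
$$
\Big(\frac rN\Big)^{\kappa-1/2}\frac1\eta\sup_{r_1/N\le t\le1-r_2/N}\frac{|Q_N(t)|}{(t(1-t))^\kappa}\overset{\mathcal D}{\to}\max\big(\gamma_1^{\kappa-1/2}\mathfrak a_1,\gamma_2^{\kappa-1/2}\mathfrak a_2\big).
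$$

This contains Theorems 3.1 and 3.2 of HT. In the nonstationary case, (3.2) puts no restriction on $\epsilon_{i,2}$.

**Corollary 3.1.** *Parts (i) and (iii) remain valid with $\eta^2$ estimated by $\widehat\eta_N^2=NB_N/A_N^2$. So does (3.1), if (3.2) holds.*

## 4. Testing for a change under arbitrary heteroskedasticity

From now on $\beta$, $y_0$ and the laws of the innovations may depend on $N$.

**Assumption 4.1.** There are a constant $K$ and a random variable $X\ge1$ with $EX^2<\infty$, neither depending on $N$, such that: (i) $y_0$ and the $\epsilon_{i,m}$, $1\le i\le N$, $m=1,2$, are independent; (ii) $E\epsilon_{i,m}=0$, $E\epsilon_{i,m}^2\ge1/K$, and $P\{|\epsilon_{i,m}|>t\}\le P\{X>t\}$ for all $t$; (iii) $|\beta|\le K$ and $y_0=O_P(1)$.

The next assumption is used only for Rényi statistics.

**Assumption 4.2.** For some $\tau>0$, one of the following holds on the range $(1-\tau)N<i\le N$: (i) $E\ln^-|\beta+\epsilon_{i,1}|\le K$; (ii) the law of $\beta+\epsilon_{i,1}$ depends neither on $i$ nor on $N$.

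Part (i) holds, for a suitable $K$, when the $\epsilon_{i,1}$ have uniformly bounded densities. Part (ii) holds in the piecewise i.i.d. setting of HT.

**Theorem 4.1.** *Let $H_0$ and Assumption 4.1 hold.*

*(i) Under Assumption 2.1, if $I(w,c)<\infty$ for all $c>0$, then $P\{P_N\le\alpha\}\to\alpha$ for all $0<\alpha<1$. If $I(w,c)<\infty$ only for some $c$, the same holds for all $0<\alpha<\alpha_0$, where $\alpha_0>0$ depends on $w$, $K$ and the law of $X$.*

*(ii) For all $x$,*
$$
\lim_{N\to\infty}P\Big\{a_N\max_{1\le k<N}T_k\le x+b_N\Big\}=\exp(-2e^{-x}).
$$
*(iii) Under Assumptions 2.2 and 4.2, $R_N\overset{\mathcal D}{\to}\max(\mathfrak a_1,\mathfrak a_2)$ for all $\kappa>1/2$.*

The theorem holds along every sequence of models. Hence the convergence in (i) and (ii) is uniform over all models with given $K$ and $X$ and with $|y_0|\le K$. By conditioning, these two parts also cover volatility processes with arbitrary serial dependence, provided they are bounded away from zero and infinity and independent of $y_0$ and of the standardised shocks. Comparing with Theorem 3.1(ii), we see that studentising by the running sums $B_k$ repairs the Darling–Erdős limit when (3.2) fails.

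Part (iii) is false under Assumptions 2.2 and 4.1 alone.

**Proposition 4.1.** *For all $\kappa>1/2$ and $x>0$, there is a model satisfying $H_0$ and Assumption 4.1 such that, with $r_1=r_2=\lfloor N^{1/4}\rfloor$,*
$$
\liminf_{N\to\infty}P\{R_N\le x\}>P\{\max(\mathfrak a_1,\mathfrak a_2)\le x\}.
$$

In the example, a bubble collapses just before the end of the sample if and only if the recent scores have been low. The variance of the last scores then depends on the preceding ones. Such collapses cannot occur on many time scales in the same sample, which is why part (ii) survives.

## 5. Discussion and conclusions

The weighted and the studentised CUSUM tests for RCA models are valid with two moments, with no smoothness of the innovation laws, and with no structure on the heteroskedasticity. Within Assumption 3.1, condition (3.2) is exact. For Rényi statistics, some condition beyond Assumption 4.1 is unavoidable, although we do not claim that Assumption 4.2 is the weakest possible.

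We have kept the independence between $\epsilon_{i,1}$ and $\epsilon_{i,2}$ assumed by HT. We do not cover innovations whose volatility depends on their own past, such as GARCH errors, so in this direction our results do not contain those of Horváth and Trapani (2023a). For borderline weights, where $I(w,c)$ is finite for some but not all $c$, Theorem 4.1(i) covers only small levels.

## References

Alsmeyer, G., A. Iksanov and U. Rösler (2009). On distributional properties of perpetuities. *J. Theoret. Probab.* 22, 666–682.

Aue, A. (2004). Strong approximation for RCA(1) time series with applications. *Statist. Probab. Lett.* 68, 369–382.

Aue, A., L. Horváth and J. Steinebach (2006). Estimation in random coefficient autoregressive models. *J. Time Series Anal.* 27, 61–76.

Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. *Ann. Probab.* 10, 672–688.

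Csörgő, M. and L. Horváth (1997). *Limit Theorems in Change-Point Analysis*. Wiley.

Csörgő, M. and Z. Hu (2013). Change in the mean in the domain of attraction of the normal law via Darling–Erdős theorems. arXiv:1304.1370.

Csörgő, M., B. Szyszkowicz and Q. Wang (2003). Darling–Erdős theorem for self-normalized sums. *Ann. Probab.* 31, 676–692.

Darling, D. A. and P. Erdős (1956). A limit theorem for the maximum of normalized sums of independent random variables. *Duke Math. J.* 23, 143–155.

Dierickx, G. and U. Einmahl (2016). A general Darling–Erdős theorem in Euclidean space. arXiv:1608.04549.

Efron, B. and C. Stein (1981). The jackknife estimate of variance. *Ann. Statist.* 9, 586–596.

Einmahl, U. (1989). The Darling–Erdős theorem for sums of i.i.d. random variables. *Probab. Theory Related Fields* 82, 241–257.

Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* 3, 100–118.

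Horváth, L., G. Rice and Y. Zhao (2025). Detecting multiple change points in linear models with heteroscedastic errors. arXiv:2505.01296.

Horváth, L. and L. Trapani (2021). Changepoint detection in random coefficient autoregressive models. arXiv:2104.13440.

Horváth, L. and L. Trapani (2023a). Changepoint detection in heteroscedastic random coefficient autoregressive models. *J. Bus. Econom. Statist.* 41, 1300–1314.

Horváth, L. and L. Trapani (2023b). Real-time monitoring with RCA models. arXiv:2312.11710.

Horváth, L., L. Trapani and J. VanderDoes (2024). The maximally selected likelihood ratio test in random coefficient models. *Econom. J.* 27, 384–411.

Leadbetter, M. R., G. Lindgren and H. Rootzén (1983). *Extremes and Related Properties of Random Sequences and Processes*. Springer.

Lee, S., J. Ha, O. Na and S. Na (2003). The CUSUM test for parameter change in time series models. *Scand. J. Statist.* 30, 781–796.

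Petrov, V. V. (1995). *Limit Theorems of Probability Theory*. Oxford University Press.

Tsirelson, B. S. (1975). The density of the distribution of the maximum of a Gaussian process. *Theory Probab. Appl.* 20, 847–856.

## Appendix A. Technical lemmas

We assume $H_0$ and Assumption 4.1, of which Assumption 3.1 is a special case. By conditioning, we may take $y_0$ nonrandom and bounded. Let $\mathcal F_i$ be generated by the innovations up to time $i$, and put
$$
\rho_i=\beta+\epsilon_{i,1},\qquad D_i=\ln^-|\rho_i|,\qquad |\epsilon_i|=|\epsilon_{i,1}|+|\epsilon_{i,2}|,
$$
$$
\xi_i=p_i\epsilon_{i,1}+q_i\epsilon_{i,2},\qquad v_i=E(\xi_i^2\mid\mathcal F_{i-1}).
$$
Then $q_iy_i=\beta p_i+\xi_i$. Since $p_i^2+q_i^2=p_i$, we have $p_i/K\le v_i\le C$.

For a sequence $f_i$, let $f^-(k)$ and $f^+(k)$ be the sums of its first and of its last $k$ terms. We write $[\xi]^\pm(k)$ for these sums when $f_i=\xi_i^2$. A *block* is a set of consecutive indices.

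For $b>0$, let $\epsilon^{[b]}=\epsilon I\{|\epsilon|\le b\}-E\epsilon I\{|\epsilon|\le b\}$ and $\xi_i^{[b]}=p_i\epsilon_{i,1}^{[b]}+q_i\epsilon_{i,2}^{[b]}$. These are martingale differences bounded by $3b$. Their conditional variances $v_i^{[b]}$ are at most $v_i$, and at least $p_i/(2K)$ for large $b$.

Truncation errors are measured by
$$
\gamma(n)=E\min(X^3n^{-1/2},Xn^{1/2}).
$$
Summing two geometric series gives
$$
\sum_j\gamma(n_j)\le C_\lambda EX^2\qquad\text{whenever } n_{j+1}\ge\lambda n_j,\ \lambda>1. \tag{A.1}
$$
Let $h_i=\frac12\ln(1+y_i^2)$ and $\chi_i=1+\ln(1+|\rho_i|)+\ln(1+|\epsilon_{i,2}|)$, so that $E\chi_i\le C$. From $h_l\le(h_{l-1}-D_l)^++\chi_l$ we get
$$
h_j\le\Big(h_i-\sum_{i<l\le j}D_l\Big)^++\sum_{i<l\le j}\chi_l . \tag{A.2}
$$
We often use the inequality of Freedman (1975): if a martingale $M$ with $M_0=0$ has increments bounded by $B$, then
$$
P\{\max_k|M_k|\ge t,\ \langle M\rangle\le s\}\le2\exp\big(-t^2/(2s+2Bt/3)\big).
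$$

**Lemma A.1.** *For a block of length $n$, conditionally on its past,*
$$
P\Big\{\min\Big(\sum p_i,\sum\xi_i^2\Big)<cn\Big\}\le Ce^{-cn},\qquad P\Big\{\sum\xi_i^2>Cn\Big\}\le C\gamma(n).
$$
*Consequently, with probability tending to one as $k_0\to\infty$, uniformly in $N$,*
$$
ck\le p^\pm(k),\ v^\pm(k),\ [\xi]^\pm(k)\le Ck\qquad\text{for all }k_0\le k\le N. \tag{A.3}
$$

*Proof.* The variables $U=a_1\epsilon_{i,1}+a_2\epsilon_{i,2}$ with $a_1^2+a_2^2=1$ are centred and uniformly square integrable, with variance at least $1/K$. Hence, for some $\delta>0$,
$$
P\{U>\delta\}\ge\delta,\qquad P\{U<-\delta\}\ge\delta. \tag{A.4}
$$
Given the past, $y_i=\beta y_{i-1}+(1+y_{i-1}^2)^{1/2}U$ and $\xi_{i+1}=p_{i+1}^{1/2}U'$, with $U,U'$ of this form. So $P\{\min(p_{i+1},\xi_{i+1}^2)\ge c\mid\mathcal F_{i-1}\}\ge\delta^2$. Comparison with a binomial variable gives the first bound.

For the second, use $\xi_i^2\le\epsilon_{i,1}^2+\epsilon_{i,2}^2$, truncate at $n^{1/2}$ and apply Chebyshev's inequality. Both $nP\{X>n^{1/2}\}$ and $n^{-1}E\min(X^4,n^2)$ are at most $\gamma(n)$. Summing over dyadic $n$ gives (A.3). ∎

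Let $w_-(t)=w(t)$ and $w_+(t)=w(1-t)$. Let $c_\pm$ be the infimum of those $c$ for which $\int_0^{1/2}t^{-1}\exp(-cw_\pm^2(t)/t)\,dt<\infty$. If $c_\pm<\infty$, integrating over $[t/2,t]$ shows that $w_\pm(t)/t^{1/2}\to\infty$ as $t\to0$.

**Lemma A.2.** *(i) For a block of length at most $n$, with maxima taken over its partial sums, and for $b\le n^{1/2}$ and $t>0$,*
$$
P\Big\{\max\Big|\sum(\xi_i-\xi_i^{[b]})\Big|>2tn^{1/2}\Big\}\le\frac C{t^2}E\big[\min(X^2,n)I\{X>b\}\big]+\frac{C\gamma(n)}t. \tag{A.5}
$$
*(ii) For any set of at most $m_N\to\infty$ dyadic integers $n$, w.h.p. $|\xi^\pm(k)|\le C(n\ln m_N)^{1/2}$ for all these $n$ and all $k\le\min(n,N)$.*

*(iii) Suppose that $v^\pm(k)\le s^2k$ for $k_0\le k\le N$, with probability tending to one as $N\to\infty$ and then $k_0\to\infty$. Then, for $x>s(2c_\pm)^{1/2}$,*
$$
\lim_{\delta\to0}\limsup_{N\to\infty}P\Big\{\max_{1\le k\le\delta N}\frac{|\xi^\pm(k)|}{N^{1/2}w_\pm(k/(N+1))}>x\Big\}=0 .
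$$

*Proof.* For (i), split the discarded part of each innovation at $n^{1/2}$ and centre both pieces. Apply Doob's inequality to the lower piece and Markov's inequality to the upper one.

Now let $x\ge1$ and $0<\varepsilon<1$, and take $b=\varepsilon n^{1/2}/x$ and $t=\varepsilon x$. The expectation in (A.5) is at most $n^{1/2}\gamma(n)/b$. Together with Freedman's inequality, this gives a bound of Fuk–Nagaev type:
$$
P\Big\{\max\Big|\sum\xi_i\Big|>(1+2\varepsilon)xn^{1/2},\ \sum v_i\le s^2n\Big\}\le2e^{-x^2/(2s^2+2\varepsilon)}+\frac{C\gamma(n)}{\varepsilon^3x}. \tag{A.6}
$$
Backward partial sums are at most twice the maximal forward sum. So (ii) follows from (A.6) and (A.1).

For (iii), let $n_j=\lfloor\lambda^j\rfloor$, $t_j=n_j/(N+1)$ and $\omega_j=w_\pm(t_j)/t_j^{1/2}$. Apply (A.6) to $\xi^\pm(n_j)$, and separately to the increments over $(n_j,n_{j+1}]$, whose conditional variances sum to at most $C(\lambda-1)n_j$. Choose $\varepsilon$ and then $\lambda-1$ small. For large $j$, an exceedance with $n_j\le k\le n_{j+1}$, on the event in the hypothesis, has probability at most $4e^{-c'\omega_j^2}+C\gamma(n_j)/\omega_j$, for some $c'>\lambda^2c_\pm$.

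By monotonicity of $w_\pm$, the first terms sum to at most a constant times $\int_0^{2\delta}t^{-1}\exp(-c'\lambda^{-2}w_\pm^2(t)/t)\,dt$. The second terms sum to $O(1/\min_j\omega_j)$. Both bounds vanish as $\delta\to0$. Bounded $k$ are negligible, because $N^{1/2}w_\pm(1/(N+1))\to\infty$. ∎

In the next three lemmas we fix a block, relabel it $1,\dots,n$, and condition on its past. Thus $y_0$ is now an arbitrary real number, and *the constants do not depend on it*. The key tool is the auxiliary recursion
$$
s_0^2=1+y_0^2,\qquad s_i^2=\rho_i^2s_{i-1}^2+1 .
$$
We first show that $|y_i|$ is large when $s_i$ is. This replaces the density assumption.

**Lemma A.3.** *For all $i\ge0$ and $S\ge2$,*
$$
E\big[(1+y_i^2)^{-1}I\{s_i>S\}\big]\le C\exp(-c\sqrt{\ln S}).
$$

*Proof.* We may assume that $i\ge1$ and that $S$ is large. Let $g_l=\rho_{l+1}\cdots\rho_i$, with $g_i=1$, and let $\Omega_l^2=\sum_{m=l}^ig_m^2$. Then
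$$
y_i=g_0y_0+\sum_{l=1}^ig_l\epsilon_{l,2},\qquad s_i^2=g_0^2(1+y_0^2)+\Omega_1^2. \tag{A.7}
$$
Put $Q=\exp(\sqrt{\ln S})$. It suffices to bound $P\{|y_i|\le Q,\ s_i>S\}$.

If $\Omega_1^2\le S$, $s_i>S$ and $|\rho_1|\le S^{1/4}$, then $g_0^2\le S^{3/2}$, and so $|g_0y_0|\ge S/2$. By Chebyshev's inequality given the $\rho$'s, the case $\Omega_1^2\le S$ contributes $O(S^{-1/2})$.

Now let $\Omega_1^2>S$. Put $\lambda_j=Q^{3j}$ for $1\le j\le m=\lfloor\sqrt{\ln S}/6\rfloor$. Let $l_j$ be the largest $l$ with $\Omega_l>\lambda_j$, and let $l_0=i+1$. Since $\rho_l$ is independent of $g_l,\dots,g_i$,
$$
P\{l_j\text{ exists},\ |g_{l_j}|>Q\lambda_j/2\}\le\frac C{Q^2\lambda_j^2}E\sum_lg_l^2I\{\Omega_l\le\lambda_j\}\le\frac C{Q^2}.
$$
So, outside an event of probability $Cm/Q^2$, each group $l_j\le l<l_{j-1}$ satisfies $\lambda_j^2/2\le\sum g_l^2\le Q^2\lambda_j^2$.

Condition on $\rho$'s with this property. Let $\epsilon_{l,2}'$ be independent copies of the $\epsilon_{l,2}$, and let $\Gamma_j$ be the sum of $g_l(\epsilon_{l,2}-\epsilon_{l,2}')$ over group $j$. The $\Gamma_j$ are independent and symmetric. Khintchine's inequality, Jensen's inequality and (A.4) give $E|\Gamma_j|\ge c(E\Gamma_j^2)^{1/2}$. By the Paley–Zygmund and Chebyshev inequalities,
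$$
P\{c\lambda_j\le|\Gamma_j|\le Q^2\lambda_j\}\ge c .
$$
Call $j$ good if this event occurs.

The good $|\Gamma_j|$ exceed $4Q$ and increase by factors of at least $3$. Hence, given everything except their signs, at most one choice of signs puts $\sum_lg_l(\epsilon_{l,2}-\epsilon_{l,2}')$ in $[-2Q,2Q]$. This is a lacunary form of the Littlewood–Offord argument. It follows that
$$
P\{|y_i|\le Q\mid\rho\}^2\le E\big[2^{-\#\{\text{good }j\}}\mid\rho\big]\le(1-c/2)^m .\qquad∎
$$

Define $H=n^{-1}\sum_{k\le n}E\min(D_k,\ln s_{k-1})$. We have
$$
\ln s_k\le\ln s_{k-1}+\chi_k-\min(D_k,\ln s_{k-1}),
$$
and $\ln s_n\ge0$. Summing over $k$ yields
$$
H\le\min\big(C+h_0/n,\ \max_kED_k\big). \tag{A.8}
$$

Fix $1\le b\le n^{1/2}$, and write $z_i=\xi_i^{[b]}$, $\bar v_i=v_i^{[b]}$ and $\mathbf c_i=(\bar v_i,p_i)$. For sub-blocks $I_1,\dots,I_m$, define the vectors
$$
\mathbf z=n^{-1/2}\Big(\sum_{I_l}z_i\Big)_{l\le m},\qquad \mathbf g=n^{-1/2}\Big(\sum_{I_l}\bar v_i^{1/2}Z_i\Big)_{l\le m},\qquad \mathbf c=n^{-1}\Big(\sum_{I_l}\mathbf c_i\Big)_{l\le m}.
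$$
Here the $Z_i$ are i.i.d. standard normal and independent of the innovations. The *frozen model* is obtained by setting $p_i\equiv1$ and $q_i\equiv0$.

**Lemma A.4.** *Let $\Phi:\mathbb R^m\times\mathbb R^{2m}\to[0,1]$ be smooth, with all partial derivatives of orders one to four bounded by $L$. Then*
$$
|E\Phi(\mathbf z,\mathbf c)-E\Phi(\mathbf g,\mathbf c)|\le CLm^4\Big\{n^{-1/4}(\ln n+H)+e^{-c\sqrt{\ln n}}+\Pi\gamma(n)\Big\} \tag{A.9}
$$
*with $\Pi=1$.*

*Suppose also that, for some $t\ge9$ with $bt\le\min_l|I_l|^{1/2}$, we have $\Phi(\mathbf x,\cdot)=0$ whenever $|x_l|<t(|I_l|/n)^{1/2}$ for all $l$. Then (A.9) holds with $\Pi=me^{-ct^2}$.*

*In the frozen model, both statements hold with $H=0$.*

*Proof. Step 1: a modified variance.* Let $S=n^{1/8}$. Let $\psi$ equal $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and be linear in between. With $\mathbf c_i^\infty$ the value of $\mathbf c_i$ in the frozen model, put
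$$
\tilde{\mathbf c}_i=(\tilde v_i,\tilde p_i)=\mathbf c_i^\infty+\psi(s_{i-1}/S)(\mathbf c_i-\mathbf c_i^\infty).
$$
This is a bounded Lipschitz function of $(y_{i-1},s_{i-1})$, and it is constant on $\{s_{i-1}\ge2S\}$. Since $|\mathbf c_i-\mathbf c_i^\infty|\le C/(1+y_{i-1}^2)$, Lemma A.3 gives
$$
E|\mathbf c_i-\tilde{\mathbf c}_i|\le Ce^{-c\sqrt{\ln n}}. \tag{A.10}
$$

*Step 2: the influence of one innovation.* Replace $(\epsilon_{k,1},\epsilon_{k,2})$ by an independent copy, and mark the resulting quantities with a prime. Let $E_k=\sum_i|\tilde{\mathbf c}_i-\tilde{\mathbf c}_i'|$. We claim that
$$
\sum_{k\le n}E\big[(1+|\epsilon_k|)E_k\big]\le CS^2n(\ln n+H). \tag{A.11}
$$
For $i>k$, let $\varrho_i=|\rho_{k+1}\cdots\rho_i|$. Then
$$
|y_i-y_i'|=\varrho_i|y_k-y_k'|,\qquad |s_i-s_i'|\le\varrho_i(s_k+s_k').
$$
The minimum $t_i=\min(s_i,s_i')$ satisfies $t_i^2=\rho_i^2t_{i-1}^2+1$, so
$$
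\frac{\varrho_i^2t_k^2}{t_i^2}=\prod_{l=k+1}^i(1-t_l^{-2}).
$$
Only indices with $t_i\le2S$ contribute to $E_k$. At the $j$-th such index after $k$, the last identity gives $\varrho_i\le(2S/t_k)e^{-j/(8S^2)}$. With $\Theta=(|y_k|+|y_k'|+s_k+s_k')/t_k$, we obtain the pathwise bound
$$
E_k\le C+C\sum_{j\ge1}\min\big(1,S\Theta e^{-j/(8S^2)}\big)\le CS^2(1+\ln S+\ln\Theta).
$$
By (A.7) and the Cauchy–Schwarz inequality, $y_{k-1}^2\le s_{k-1}^2(1+\sum_{l<k}\epsilon_{l,2}^2)$. Also $s_k\ge\max(|\rho_k|s_{k-1},1)$. Hence
$$
\ln\Theta\le C+\ln(1+|\epsilon_k|+|\epsilon_k'|)+\ln\Big(1+\sum_{l<k}\epsilon_{l,2}^2\Big)+\min(D_k,\ln s_{k-1})+\min(D_k',\ln s_{k-1}).
$$
On $\{D_k>0\}$ we have $|\epsilon_{k,1}|\le K+1$, and $\epsilon_{k,2}$ is independent of $D_k$. Multiplying by $1+|\epsilon_k|$ and taking expectations proves (A.11).

*Step 3: Lindeberg's replacement.* For smooth $f$, we have $\partial_vEf(x+v^{1/2}Z)=\frac12Ef''(x+v^{1/2}Z)$. By this identity and (A.10), we may replace $\mathbf c_i$ by $\tilde{\mathbf c}_i$ in $\mathbf c$ and in $\mathbf g$, at a cost covered by (A.9).

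Let $\mathbf e_i=(I\{i\in I_l\})_{l\le m}$ and $\mathbf x_k=n^{-1/2}\sum_{i\le k}\mathbf e_iz_i$. Averaging over the $Z_i$ only, define
$$
\Psi_k(s)=E_Z\Phi\Big(\mathbf x_{k-1}+s\,\mathbf e_k+n^{-1/2}\sum_{i>k}\mathbf e_i\tilde v_i^{1/2}Z_i,\ \tilde{\mathbf c}\Big).
$$
The difference to be bounded telescopes to
$$
\sum_kE\big[\Psi_k(n^{-1/2}z_k)-\Psi_k(n^{-1/2}\tilde v_k^{1/2}Z_k)\big].
$$
Expand at $s=0$. Writing $\partial$ for $d/ds$, the terms of orders one and two are
$$
n^{-1/2}E[z_k\partial\Psi_k(0)]+(2n)^{-1}E\big[(z_k^2-\bar v_k)\partial^2\Psi_k(0)\big]+(2n)^{-1}E\big[(\bar v_k-\tilde v_k)\partial^2\Psi_k(0)\big].
$$
The last term is controlled by (A.10).

Let $\Psi_k'$ be defined with $\tilde{\mathbf c}_i'$ in place of $\tilde{\mathbf c}_i$. It is independent of $(\epsilon_{k,1},\epsilon_{k,2})$ given $\mathcal F_{k-1}$. So the first two terms vanish when $\Psi_k$ is replaced by $\Psi_k'$. By the Gaussian identity above, the first two derivatives of $\Psi_k$ and $\Psi_k'$ differ by at most $CLm^4E_k/n$. Since $|z_k|\le C\min(1+|\epsilon_k|,n^{1/2})$, the two terms are bounded by $CLm^4n^{-3/2}E[(1+|\epsilon_k|)E_k]$. By (A.11), their sum over $k$ is at most $CLm^4n^{-1/4}(\ln n+H)$.

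The Gaussian remainders sum to $O(Lm^3n^{-1/2})$. The other remainders sum to $O(Lm^3\gamma(n))$, because $E(|z_k|^3\mid\mathcal F_{k-1})\le Cn^{1/2}\gamma(n)$.

Under the additional hypothesis, the third derivative in the remainder vanishes unless, for some $l$, either $\sum_{i\in I_l,\,i<k}z_i$ or $\sum_{i\in I_l,\,i>k}\tilde v_i^{1/2}Z_i$ is at least $t|I_l|^{1/2}/3$ in absolute value. The first event is $\mathcal F_{k-1}$-measurable, and has probability at most $2e^{-ct^2}$ by Freedman's inequality. The second satisfies the same bound conditionally on all the innovations. This gives $\Pi=me^{-ct^2}$.

In the frozen model $\mathbf c_i$ is nonrandom, and Steps 1 and 2 are not needed. ∎

**Lemma A.5.** *Consider blocks of length $n\to\infty$ with $H=O(1)$. The processes*
$$
\Big(n^{-1/2}\sum_{i\le nt}\xi_i,\ \ n^{-1}\sum_{i\le nt}\xi_i^2,\ \ n^{-1}\sum_{i\le nt}p_i\Big),\qquad 0\le t\le1,
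$$
*are tight. Every weak limit has the form $(W(\mathfrak b(t)),\mathfrak b(t),\mathfrak c(t))$, where $\mathfrak b,\mathfrak c$ are possibly random functions with slopes in $[c,C]$, and $W$ is independent of $(\mathfrak b,\mathfrak c)$. The same holds for backward sums. The limit is unchanged if $\xi_i^2$ is replaced by $v_i$.*

*Proof.* Take $b=n^{1/4}$. Uniformly in $i$, we have $E(\xi_i-z_i)^2\to0$ and $v_i-\bar v_i\to0$. The martingale $\sum(z_i^2-\bar v_i)$ has variance $O(n^{3/2})$. So we may replace $(\xi_i,\xi_i^2)$ by $(z_i,\bar v_i)$.

Freedman's inequality gives tightness with continuous limits, and Lemma A.1 gives the lower bound on the slopes. Lemma A.4 identifies the finite-dimensional distributions, since $\gamma(n)\to0$. Given $(\mathfrak b,\mathfrak c)$, the first component has independent Gaussian increments, and this property is preserved by time reversal. ∎

**Lemma A.6.** *Let Assumption 3.1 hold. If $f_i$ is $p_i$, $p_i^2$ or $q_i^2$, and $\pi$ is respectively $\pi_0$, $\pi_1$ or $\pi_2$, then*
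$$
\max_{2\le k\le N}(\ln k)\,|f^\pm(k)/k-\pi|=O_P(1).
$$
*Also, $\xi^\pm(k)/p^\pm(k)=O_P(1)$ for each fixed $k$.*

*Proof.* Suppose first that $E\ln|\rho_1|<0$. Then $E|\rho_1|^a<1$ and $E|\bar y_0|^a<\infty$ for some $0<a\le1$. Since $\sum_i|y_i-\bar y_i|<\infty$ a.s., we may work with $\bar y_i$. Resampling the innovations more than $l$ steps back changes $f_i$ by $O((E|\rho_1|^a)^l)$ in $L^1$. So the covariances are summable and $\operatorname{Var}f^\pm(k)\le Ck$. Chebyshev's inequality along the squares gives $\max_kk^{-7/8}|f^\pm(k)-k\pi|=O_P(1)$.

Suppose next that $E\ln|\rho_1|\ge0$. By (A.7), $s_i^2$ is stochastically at least $\sum_{l<i}e^{2\zeta_l}$, where $\zeta_l$ is a random walk with steps $\ln|\rho_l|$ and $\zeta_0=0$. If $|\rho_1|$ is constant, then $s_i\ge i^{1/2}$.

Otherwise, stop the walk at time $i-1$ or when it leaves $[-i^{1/4},\frac13\ln i]$, whichever comes first. A sum of $i$ nondegenerate i.i.d. variables lies in a given interval of length $\ell\ge1$ with probability at most $C\ell i^{-1/2}$ (the Kolmogorov–Rogozin inequality; see Petrov, 1995, Chapter 2). So the walk fails to leave with probability $O(i^{-1/4})$. The stopped walk has nonnegative mean, and $E\max_{l\le i}\ln^+|\rho_l|\le C\ln i$. So it leaves downwards with probability $O(i^{-1/4}\ln i)$.

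In both cases $P\{s_i\le i^{1/3}\}\le Ci^{-1/5}$, and Lemma A.3 gives
$$
E(1+y_i^2)^{-1}\le Ce^{-c\sqrt{\ln i}}. \tag{A.12}
$$
As $|f_i-\pi|\le2/(1+y_{i-1}^2)$, Markov's inequality along dyadic $k$ proves the first claim.

For the second claim, it suffices that $I\{y_i\ne0\}/|y_i|$ be tight. In the nonstationary case this follows from (A.12). If $P\{\rho_1=0\}>0$, then eventually $y_i=\bar y_i$. In the remaining case $y_i\overset{\mathcal D}{\to}\bar y_0$, and $\bar y_0$ has no atoms: a nonconstant convergent perpetuity with a.s. nonzero multipliers has a continuous law (Grincevičius' theorem; see Alsmeyer, Iksanov and Rösler, 2009). ∎

From now on we fix $x$ and write
$$
J=\ln N,\qquad u=(x+b_N)/a_N .
$$
Then $u^2\sim2\ln J$ and $u\varphi(u)\sim e^{-x}/J$.

**Lemma A.7.** *(i) Let $Y(t)=e^{-t/2}W(e^t)$. If $\ell\to\infty$, $\ell=o(J)$ and $u'=u+o(1/u)$, then*
$$
P\Big\{\sup_{[0,\ell]}|Y|>u'\Big\}\sim e^{-x}\ell/J .
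$$
*(ii) Almost surely, $\limsup_{t\to0}|W(t)|/w_\pm(t)\ge(2c_\pm)^{1/2}$.*

*Proof.* (i) Pickands' theorem gives $P\{\sup_{[0,1]}Y>u\}\sim u\varphi(u)/2$ (Leadbetter, Lindgren and Rootzén, 1983, Theorem 12.2.9). A union bound yields the upper estimate. By the Darling–Erdős theorem for $Y$ (Csörgő and Horváth, 1997, Appendix A.3),
$$
P\Big\{\sup_{[0,\delta J]}|Y|>u'\Big\}\to1-\exp(-\delta e^{-x})\qquad\text{for each }\delta>0 .
$$
Covering $[0,\delta J]$ by intervals of length $\ell$ and letting $\delta\to0$ gives the lower estimate.

(ii) Let $0<c'<c''<c_\pm$ and $t_j=\lambda^{-j}$. For $\lambda$ close to $1$, we have $\sum_j\exp(-c''w_\pm^2(t_j)/t_j)=\infty$. For any $m$, this series diverges along some residue class modulo $m$. Along that class, the events
$$
\{W(t_j)-W(t_{j+m})>(2c')^{1/2}w_\pm(t_j)\}
$$
are independent, and for large $m$ their probabilities have infinite sum. At the first $j\ge j_0$ for which the event occurs, $W(t_{j+m})\ge0$ with probability $1/2$. Letting $j_0\to\infty$ and using Blumenthal's zero–one law completes the proof. ∎

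## Appendix B. Proofs

We begin with the result behind both Darling–Erdős theorems. Fix $0<\delta_0<1$, and let
$$
G=\lceil u^6\rceil,\qquad \Lambda=G\lceil e^u/G\rceil,\qquad n_0=G\lceil\exp(J^{\delta_0})/G\rceil,
$$
$$
n_{2j}=\Lambda^jn_0,\qquad n_{2j+1}=Gn_{2j}.
$$
Let $n_*$ be the last $n_j$ not exceeding $N/J$. Note that $\Lambda=J^{o(1)}$, that $\Lambda^Ce^{-cu^2}\to0$, and that $e^{-c\sqrt{\ln n_0}}$ is smaller than any power of $1/J$.

For each sign and each $j$ with $n_{j+1}\le n_*$, we define a *window* $\mathcal W$. It consists of the $n_{j+1}$ indices nearest to that endpoint, without the nearest $n_j/G$. Its *range* is $(n_j,n_{j+1}]$. There are $O(J)$ windows, and those with the same parity of $j$ are disjoint.

In a window of length $n$, we truncate at $b=n^{1/2}\Lambda^{-4}$. For $k$ in its range, let $z(k)$ and $\nu^\pm(k)$ be the sums of $\xi_i^{[b]}$ and $v_i^{[b]}$ over those $i\in\mathcal W$ which are among the $k$ indices nearest to the endpoint. By Lemma A.1, outside an event of probability $O(J^{-2})$ given the past of $\mathcal W$,
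$$
ck\le\nu^\pm(k)\le Ck\qquad\text{throughout the range}. \tag{B.1}
$$

**Proposition B.1.** *For both $\Gamma^\pm=[\xi]^\pm$ and $\Gamma^\pm=\nu^\pm$,*
$$
P\Big\{\max_\pm\max_{n_0<k\le n_*}|\xi^\pm(k)|/\Gamma^\pm(k)^{1/2}\le u\Big\}\to\exp(-2e^{-x}).
$$

*Proof.* In each range take a grid of $m\le\Lambda^7$ points, with mesh at most $n\Lambda^{-6}$. Let $U_{\mathcal W}$ be the maximum of $|z(k)|/\nu^\pm(k)^{1/2}$ over the grid. Let $U^\circ_{\mathcal W}$ be the maximum of $|\xi^\pm(k)|/\Gamma^\pm(k)^{1/2}$ over the whole range.

*Step 1: truncation.* We claim that w.h.p., for every window,
$$
\text{either}\quad\max(U_{\mathcal W},U_{\mathcal W}^\circ)\le u/2\qquad\text{or}\qquad|U_{\mathcal W}-U^\circ_{\mathcal W}|\le Cu^{-2}. \tag{B.2}
$$
By Lemmas A.1 and A.2(ii), w.h.p. $|\xi^\pm(k)|\le Cuk^{1/2}$ and $ck\le[\xi]^\pm(k)\le Ck$ for all $k\ge n_0/G$. So omitting the $n_j/G$ nearest terms changes the statistics by $O(uG^{-1/2})=O(u^{-2})$.

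Fix a small $\varepsilon>0$. In every window, apply (A.5) with $t=\varepsilon u$ on each dyadic scale between $n_j$ and $2n_{j+1}$. We have
$$
\sum_lE\big[\min(X^2,2^l)I\{X>2^{l/2}\Lambda^{-5}\}\big]\le C\ln\Lambda\le Cu ,
$$
so the resulting probabilities sum to $O(1/u)$. Thus w.h.p. truncation changes each partial sum by at most $C\varepsilon uk^{1/2}$. Therefore the first alternative in (B.2) holds, unless the event
$$
\mathcal A_{\mathcal W}=\{|z(k)|>\varepsilon uk^{1/2}\text{ for some }k\text{ in the range}\}
$$
occurs.

Let
$$
\Upsilon=\sum_{i\in\mathcal W}\sum_{a=1}^2\big(|\epsilon_{i,a}|I\{|\epsilon_{i,a}|>b\}+E|\epsilon_{i,a}|I\{|\epsilon_{i,a}|>b\}\big).
$$
This dominates $\sum_{\mathcal W}|\xi_i-\xi_i^{[b]}|$, and $E\Upsilon\le C\Lambda^8n^{1/2}\gamma(n)$. Conditionally on the innovations at one time $i$, the other truncated scores remain martingale differences, while $|\xi_i^{[b]}|\le3b$. By Freedman's inequality on each dyadic scale, the conditional probability of $\mathcal A_{\mathcal W}$ is at most $Cue^{-cu^2}$. Hence
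$$
P\{\Upsilon>n^{1/2}\Lambda^{-2},\ \mathcal A_{\mathcal W}\}\le\Lambda^2n^{-1/2}E[\Upsilon I\{\mathcal A_{\mathcal W}\}]\le\Lambda^Ce^{-cu^2}\gamma(n).
$$
By (A.1), the sum of these bounds over all windows tends to zero.

Freedman's inequality also gives two bounds, outside an event of probability $\Lambda^Ce^{-c\Lambda^2}$. The partial sums of $(\xi_i^{[b]})^2-v_i^{[b]}$ are at most $n\Lambda^{-2}$, and $z(k)$ oscillates by at most $n^{1/2}\Lambda^{-2}$ on each grid cell. Since $k\ge n/\Lambda$, these bounds and $\Upsilon\le n^{1/2}\Lambda^{-2}$ give the second alternative in (B.2).

It remains to study $U_{\mathcal W}$. Let $u'=u+o(1/u)$, let $\mathcal F_{\mathcal W}$ be the past of $\mathcal W$, and put
$$
\ell_{\mathcal W}=\ln(n_{j+1}/n_j),\qquad \pi_{\mathcal W}=e^{-x}\ell_{\mathcal W}/J .
$$
We will show that
$$
\sum_{\mathcal W}E\big|P\{U_{\mathcal W}>u'\mid\mathcal F_{\mathcal W}\}-\pi_{\mathcal W}\big|\to0. \tag{B.3}
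$$
Let $h$ be the value of $h_i$ just before $\mathcal W$. Call the window *low* if $h\le n^{9/8}$, and *high* otherwise.

*Step 2: low windows.* Here $H\le Cn^{1/8}$ by (A.8). Let $\psi_0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\vartheta$ be smooth, with values in $[c/2,2C]$, with bounded derivatives, and equal to the identity on the interval $[c,C]$ of (B.1). For the grid points $k_l$, define
$$
\Phi=1-\prod_{l\le m}\psi_0\Big(u^2\Big(\frac{|x_l|}{((k_l/n)\,\vartheta(nt_l/k_l))^{1/2}}-u'\Big)\Big),
$$
to be evaluated at $x_l=n^{-1/2}z(k_l)$ and $t_l=\nu^\pm(k_l)/n$. On (B.1),
$$
I\{U_{\mathcal W}>u'+u^{-2}\}\le\Phi\le I\{U_{\mathcal W}>u'\}.
$$
The second part of Lemma A.4 applies with $L=\Lambda^C$ and $t=cu$. The error in (A.9) is then $O(J^{-2})+\Lambda^Ce^{-cu^2}\gamma(n)$, and its sum over the windows tends to zero.

In the Gaussian model, given the innovations, $U_{\mathcal W}$ is distributed as $\max_l|Y(\ln\nu^\pm(k_l))|$. By (B.1), these time points span an interval of length $\ell_{\mathcal W}+O(1)$, with mesh $O(\Lambda^{-5})$. Outside an event of probability $O(J^{-2})$, $Y$ oscillates by less than $u^{-2}$ between them. By Lemma A.7(i), the Gaussian exceedance probability is $(1+o(1))\pi_{\mathcal W}$, uniformly.

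We use this with the thresholds $u'$ and $u'-u^{-2}$. Since $\sum\pi_{\mathcal W}=O(1)$, the low windows contribute $o(1)$ to (B.3). The same estimate holds in every window for the statistic $U_{\mathcal W}^\infty$ of the frozen model.

*Step 3: high windows.* By (A.2) and Markov's inequality, a window at the beginning of the sample is high with probability $O(n^{-1/8})$, which is negligible. Consider a high window at the end of the sample, and condition on $\mathcal F_{\mathcal W}$. Let
$$
d=hn^{-1/8},\qquad \varepsilon_n=n^{-1/24},\qquad \mu=\sum_{i\in\mathcal W}ED_iI\{D_i\le d\}.
$$
Call $i$ a *drop* if $D_i>d$, and define
$$
\mathcal N=\Big\{\mu+\sum_{\text{drops}}D_i\ge(1-2\varepsilon_n)h\Big\}.
$$
By Bernstein's inequality, $\sum D_iI\{D_i\le d\}$ is within $\varepsilon_n\max(\mu,h)/2$ of $\mu$, except with probability $2\exp(-cn^{1/24})$. Outside this exceptional event,
$$
\sum_{\mathcal W}D_i\le h-2n\ \text{ off }\mathcal N,\qquad \sum_{\mathcal W}D_i\ge(1-3\varepsilon_n)h\ \text{ on }\mathcal N. \tag{B.4}
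$$

Relabel the window as $1,\dots,n$. In the first case of (B.4), $|y_0\rho_1\cdots\rho_l|\ge e^n$ for all $l\le n$. We have
$$
y_i=y_0\rho_1\cdots\rho_i\Big(1+\sum_{l\le i}\frac{\epsilon_{l,2}}{y_0\rho_1\cdots\rho_l}\Big).
$$
So, except with probability $O(J^{-2})$, $|y_i|\ge e^n/2$ throughout the window, and $|U_{\mathcal W}-U^\infty_{\mathcal W}|\le u^{-2}$. In view of Step 2, it suffices to prove that, for $U=U_{\mathcal W}$ and $U=U_{\mathcal W}^\infty$,
$$
P\{U>u-1,\ \mathcal N\mid\mathcal F_{\mathcal W}\}\le J^{-1+o(1)}P\{\mathcal N\mid\mathcal F_{\mathcal W}\}+O(J^{-2}), \tag{B.5}
$$
and that, summing over the windows at the end of the sample,
$$
\sum_{\mathcal W}P\{\mathcal W\text{ is high},\ \mathcal N\}\le CJ^{1-\delta_0}. \tag{B.6}
$$

*Proof of (B.5).* Fix a grid point $k$, and cover the interval in (B.1) by $O(u)$ slices $[t,(1+1/u)t]$. For $\lambda=\pm ut^{-1/2}$ we have $|\lambda|b\to0$. Hence, with $z_i=\xi_i^{[b]}$ and $\bar v_i=v_i^{[b]}$,
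$$
E(e^{\lambda z_i}\mid\mathcal F_{i-1})\le1+(1+o(1))\lambda^2\bar v_i/2 . \tag{B.7}
$$
The associated exponential supermartingale shows that an exceedance of $u-1$, with $\nu^+(k)$ in the slice, has probability at most $e^{-(1-o(1))u^2/2}$. Summing over slices and grid points gives $J^{-1+o(1)}$. This proves (B.5) when $P\{\mathcal N\mid\mathcal F_{\mathcal W}\}\ge1/2$.

Otherwise, let $\varpi_i=P\{D_i>d\}$. Any $\lceil n^{1/8}\rceil$ drops imply $\mathcal N$, so Chebyshev's inequality gives $\sum\varpi_i\le Cn^{1/8}$. Hence there are at most $n^{1/4}$ drops, except with probability $O(J^{-2})$.

Let $\mathcal G$ be generated by the variables $D_iI\{D_i>d\}$, $i\in\mathcal W$. Then $\mathcal N\in\mathcal G$, and the innovations remain independent given $\mathcal G$. At a drop, $\epsilon_{i,1}$ is bounded, so the conditional expectation of $e^{\lambda z_i}$ is $1+O(|\lambda|)$. Also $1-\varpi_i\ge c$, by (A.4). Subtracting the contribution of a drop from (B.7) and dividing by $1-\varpi_i$, we get
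$$
E(e^{\lambda z_i}\mid\mathcal F_{i-1}\vee\mathcal G)\le\exp\Big\{(1+o(1))\frac{\lambda^2\bar v_i}2+C|\lambda|\big(\varpi_i+I\{D_i>d\}\big)\Big\}.
$$
Since $|\lambda|n^{1/4}\to0$, the bound $J^{-1+o(1)}$ also holds conditionally on $\mathcal G$, when there are at most $n^{1/4}$ drops. This proves (B.5).

*Proof of (B.6).* By (A.2), the sequence
$$
\Xi_i=1+h_i+\sum_{i<l\le N}\chi_l
$$
is nonincreasing. It is at least $1$, and $E\ln\Xi_0\le CJ$.

At most $2n$ indices follow the start of $\mathcal W$. Their $\chi_l$ sum to at most $n^{17/16}$, except with probability $O(n^{-1/16})$. Suppose that $\mathcal W$ is high, that $\mathcal N$ occurs, and that no exceptional event occurs. Then (A.2) and (B.4) show that $\Xi$ is multiplied by at most $4\varepsilon_n\le Cn_0^{-1/24}$ across $\mathcal W$.

Windows of the same parity are disjoint, so this happens at most $C\ln\Xi_0/\ln n_0$ times. Taking expectations gives (B.6), and (B.3) follows.

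*Step 4: conclusion.* Over even $j$ we have $\sum\pi_{\mathcal W}=O(\ln G/\ln\Lambda)\to0$. By (B.3), w.h.p. these windows have no exceedance. Over odd $j$ we have $\sum\pi_{\mathcal W}\to2e^{-x}$. These windows are disjoint, so successive conditioning in time order shows that
$$
\Big|P\{U_{\mathcal W}\le u'\text{ for all odd }j\}-\prod(1-\pi_{\mathcal W})\Big|
$$
is bounded by the sum in (B.3). The product tends to $\exp(-2e^{-x})$. Taking $u'=u\pm Cu^{-2}$ and using (B.2) completes the proof. ∎

**Proof of Theorem 4.1.** We first remove the effect of estimation. We have
$$
\widehat\xi_i=\xi_i-p_i(\widehat\beta_{N,1}-\beta),\qquad \widehat\beta_{N,1}-\beta=O_P(N^{-1/2}).
$$
So over the first or last $k$ indices, uniformly in $k$, the sums of $\widehat\xi_i$ and $\xi_i$ differ by $O_P(kN^{-1/2})$. The square roots of their sums of squares differ by $O_P((k/N)^{1/2})$.

Write $T^-(k)=T_k$ and $T^+(k)=T_{N-k}$. Since $\widehat M_N=0$, the two ends are symmetric. On the event (A.3), uniformly in $k_0\le k\le N/2$,
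$$
T^\pm(k)\le C|\xi^\pm(k)|k^{-1/2}+O_P(1). \tag{B.8}
$$
Uniformly over any range $k_0\le k=o(N)$,
$$
T^\pm(k)=\frac{|\xi^\pm(k)|}{[\xi]^\pm(k)^{1/2}}\big(1+O_P(k/N+N^{-1/2})\big)+O_P\big((k/N)^{1/2}\big). \tag{B.9}
$$
For $k<k_0$, the Cauchy–Schwarz inequality gives $T^\pm(k)=O_P(1)$.

*Part (ii).* The range $k\le n_0$ contains $O(J^{\delta_0})$ dyadic scales, and $n_*<k\le N/2$ contains $O(u^2)$. By (B.8) and Lemma A.2(ii), w.h.p. $T^\pm(k)\le C(\delta_0\ln J)^{1/2}$ on both ranges, with $C$ independent of $\delta_0$. This is less than $u/2$ for small $\delta_0$. On $n_0<k\le n_*$, the errors in (B.9) are $o_P(1/u)$, and Proposition B.1 applies.

*Part (i).* Let $V_N^\delta$, $V_N^{*\delta}$ and $P_N^\delta$ be defined with suprema over $[\delta,1-\delta]$. By (A.8), Lemma A.5 applies to the whole sample. Along subsequences, $N^{-1/2}\widehat M_{k(t)}$ therefore converges to
$$
\Theta(t)=W(\mathfrak b(t))-\frac{\mathfrak c(t)}{\mathfrak c(1)}W(\mathfrak b(1)).
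$$
Jointly, the conditional law of $V_N^{*\delta}$ converges to the law of $\sup_{[\delta,1-\delta]}|\Theta|/w$ given $(\mathfrak b,\mathfrak c)$.

This law is continuous. Indeed, the law of a continuous seminorm of a centred Gaussian element of a separable Banach space can have an atom only at zero (Tsirelson, 1975), and $\Theta(1/2)$ has conditional variance at least $c$. Hence $P_N^\delta$ is asymptotically uniform on $(0,1)$.

Let $x_1>C\max(c_-,c_+)^{1/2}$, with $C$ large. By Lemma A.2(iii), the part of $V_N$ outside $[\delta,1-\delta]$ exceeds $x_1$ with probability tending to zero, as $N\to\infty$ and then $\delta\to0$. The same is true for $V_N^*$. To see this, note that $B_k$ and $B_N-B_{N-k}$ are at most $Ck$ on (A.3), and use the reflection principle in place of (A.6).

Thus, on $\{V_N>x_1\}$, the difference $P_N-P_N^\delta$ is negligible in this iterated limit. On $\{V_N\le x_1\}$, both $p$-values are at least $\alpha_0-o_P(1)$, where
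$$
\alpha_0=P\{c^{1/2}|Z_1|>x_1w(1/2)\}.
$$
This proves the claim for $\alpha<\alpha_0$. If $c_-=c_+=0$, then $x_1$ can be arbitrarily small, and $\alpha_0$ arbitrarily close to $1$.

*Part (iii).* Let $r$ stand for $r_1$ or $r_2$, according to the endpoint, and fix a large integer $\ell$. Doob's inequality on dyadic scales gives
$$
E\max_{\ell r\le k\le N/2}(r/k)^{\kappa-1/2}|\xi^\pm(k)|k^{-1/2}\le C\ell^{1/2-\kappa}. \tag{B.10}
$$
By (A.3) and (B.8), we may restrict attention to $r\le k\le\ell r$, and let $\ell\to\infty$ at the end.

We check that $H=O_P(1)$ on the first and on the last $\ell r$ indices. For the first block this follows from (A.8). For the last block it follows from (A.8) if Assumption 4.2(i) holds, or if Assumption 4.2(ii) holds with $ED_N<\infty$.

Suppose that Assumption 4.2(ii) holds with $ED_N=\infty$. Then $(E|\rho_N|^a)^{1/a}\to0$ as $a\downarrow0$, while $E|\rho_i|^a\le e^{Ca}$ for all $i$ and $a\le1$. Choose $a$ with $(E|\rho_N|^a)^{\tau/2}e^{Ca}<1$. Iterating
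$$
E|y_i|^a\le E|\rho_i|^aE|y_{i-1}|^a+C
$$
gives $E|y_i|^a\le C$ for $i\ge(1-\tau/2)N$, and (A.8) applies again.

By (B.9) and Lemma A.5, every subsequential limit of the restricted maximum has the form
$$
\sup_{1/\ell\le t\le1}\frac{\mathfrak b(1/\ell)^{\kappa-1/2}|W(\mathfrak b(t))|}{\mathfrak b(t)^\kappa}\overset{\mathcal D}{=}\sup_{1\le t\le\mathfrak b(1)/\mathfrak b(1/\ell)}\frac{|W(t)|}{t^\kappa}.
$$
The equality in law uses the independence of $W$ and $\mathfrak b$. Since $\mathfrak b(1)/\mathfrak b(1/\ell)\ge c\ell$, this law converges to that of $\mathfrak a$ as $\ell\to\infty$, uniformly over the possible limits. For the last block the argument is conditional on its past. Hence the two endpoints are asymptotically independent. ∎

**Proof of Theorem 3.1.** At distance $k\le N/2$ from an endpoint, uniformly in $k$, the difference of the two estimators has absolute value
$$
|\xi^\pm(k)|/p^\pm(k)+O_P(N^{-1/2}). \tag{B.11}
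$$
By Lemma A.6, this is $O_P(1)$ for bounded $k$. Moreover, as $k\to\infty$, $p^\pm(k)/k$ approaches $\pi_0$ and $v^\pm(k)/k$ approaches $\pi_0^2\eta^2$, uniformly in probability.

(i) Lemma A.5 gives the convergence of $Q_N$ to $\eta\mathbb B$ on $[\delta,1-\delta]$. By (B.11) and Lemma A.2(iii), as $\delta\to0$ the rest of the supremum is asymptotically at most $\eta(2\max c_\pm)^{1/2}$. By Lemma A.7(ii), $\eta\sup|\mathbb B|/w$ is a.s. at least this constant. The claim follows.

(ii) As in the proof of Theorem 4.1(ii), only $n_0<k\le n_*$ matters when $\delta_0$ is small. There, by (B.11) and Lemma A.6, the standardised statistic equals
$$
\frac{|\xi^\pm(k)|}{\nu^\pm(k)^{1/2}}\Big(\frac{\nu^\pm(k)}{k\pi_0^2\eta^2}\Big)^{1/2}+o_P(1/u).
$$
The difference $\sigma_m^2-\operatorname{Var}\epsilon_{1,m}^{[b]}$ lies between $E\epsilon_{1,m}^2I\{|\epsilon_{1,m}|>b\}$ and twice this amount. So Lemma A.6 gives, uniformly,
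$$
\mathcal L(b)-O_P(u^{-6})\le\pi_0^2\eta^2-\nu^\pm(k)/k\le2\mathcal L(b)+O_P(u^{-6}).
$$
Here $b\in[n_0^{1/3},N^{1/2}]$ is the truncation level of the window whose range contains $k$.

Under (3.2), $\mathcal L(n_0^{1/3})=o(u^{-2})$, because $\ln\ln n_0\sim\delta_0\ln J$. Then (3.1) follows from Proposition B.1.

If (3.2) fails, there is $\varepsilon>0$ such that $\mathcal L(N^{1/2})\ge\varepsilon u^{-2}$ along a subsequence. Along it, the statistic is at most $1-c\varepsilon u^{-2}$ times the maximum in Proposition B.1, up to $o_P(1/u)$. So the lower limit of the probability in (3.1) along this subsequence is at least $\exp(-2e^{-x-c\varepsilon})$, and (3.1) fails.

(iii) By (B.10), only the ranges $r_m\le k\le\ell r_m$ matter. On them, by (B.11), the statistic equals
$$
\Big(\frac r{r_m}\Big)^{\kappa-1/2}\frac{r_m^{\kappa-1/2}|\xi^\pm(k)|}{\pi_0\eta k^\kappa}+o_P(1).
$$
Assumption 4.2(ii) holds. So we conclude as in the proof of Theorem 4.1(iii), now with $\mathfrak b(t)=\pi_0^2\eta^2t$. ∎

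**Proof of Corollary 3.1.** We have $B_N/N=[\xi]^-(N)/N+O_P(N^{-1/2})$. The cross terms $p_iq_i\epsilon_{i,1}\epsilon_{i,2}$ are martingale differences with bounded variance.

In $\sum p_i^2\epsilon_{i,1}^2$ and $\sum q_i^2\epsilon_{i,2}^2$, truncate the innovations at $N^{1/4}$. The centred truncated parts are martingales of order $O_P(N^{3/4})$. The discarded parts and the centring errors have mean $O(N\mathcal L(N^{1/4})+N/J)$; in the nonstationary case this uses (A.12). With Lemma A.6,
$$
\widehat\eta_N^2-\eta^2=O_P\big(\mathcal L(N^{1/4})+1/J\big).
$$
This is always $o_P(1)$, and it is $o_P(u^{-2})$ under (3.2). ∎

**Proof of Proposition 4.1.** Let $r=\lfloor N^{1/4}\rfloor$, $\beta=1$ and $y_0=0$. Let $\epsilon_{i,2}\sim N(0,\sigma^2)$, and let $\epsilon_{i,1}=\pm\alpha_i$ with equal probabilities, where
$$
\alpha_i=\begin{cases}4,& i\le N-2r,\\ 1-e^{-\vartheta},& N-2r<i\le N-r,\\ 1/2,& i>N-r,\end{cases}\qquad \vartheta=\frac{N\ln15}{r-zr^{1/2}} .
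$$
The constants $z$ and $\sigma$ are chosen below. Assumption 4.1 holds for large $N$.

In the first phase, $y_i/(\rho_1\cdots\rho_i)$ converges a.s. to a nonzero limit. So
$$
\ln|y_{N-2r}|=\tfrac12N\ln15+O_P(N^{1/2}).
$$
Let $Z_N$ be $r^{-1/2}$ times the sum of the signs of $\epsilon_{i,1}$ over the second phase. Over that phase,
$$
\sum D_i=\frac\vartheta2(r-r^{1/2}Z_N)=\tfrac12N\ln15\,\big(1+(1+o(1))(z-Z_N)r^{-1/2}\big),
$$
and $Nr^{-1/2}$ is of larger order than $N^{1/2}$. Up to events of vanishing probability, there are therefore two cases.

If $Z_N>z$, then $|y_i|$ stays exponentially large until time $N$, as in Step 3 of the proof of Proposition B.1. The scores of the last phase have limiting variance $1/4$.

If $Z_N<z$, then $|y_i|$ stays exponentially large until $O_P(r^{1/2})$ steps before the end of the second phase. After that, (A.2) gives $h_i=O_P(r)=o_P(\vartheta)$, so each further $\rho_i=e^{-\vartheta}$ resets $y_i$ to $O_P(1)$. Hence $y_{N-r}=O_P(1)$. The last phase is stationary, and its scores have limiting variance $v_*=\pi_1/4+\pi_2\sigma^2$. Since $\bar y_0$ is proportional to $\sigma$, we have $v_*\to0$ as $\sigma\to0$.

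In both cases, the scores of the second phase have limiting variance $1$, and their normalised sum is $Z_N+o_P(1)$. Define
$$
F_v(t)=P\Big\{\sup_{s\ge v}v^{\kappa-1/2}|W(s)|s^{-\kappa}<x\ \Big|\ W(v+1)-W(v)=t\Big\},
$$
so that $\int F_v\varphi=P\{\mathfrak a<x\}$ for every $v$.

Apply Donsker's theorem before the last phase, Lemmas A.5 and A.6 within it, and (B.8)–(B.10). The two maxima in $R_N$ converge to independent limits. The first is distributed as $\mathfrak a$. The second is less than $x$ with probability
$$
\int_{-\infty}^zF_{v_*}\varphi+\int_z^\infty F_{1/4}\varphi=P\{\mathfrak a<x\}+\int_{-\infty}^z(F_{v_*}-F_{1/4})\varphi. \tag{B.12}
$$
The constraints at $s=v$ and $s=v+1$ are compatible exactly when $|t|<xg(v)$, where
$$
g(v)=v^{1/2}+(1+v)^\kappa v^{1/2-\kappa}.
$$
When they are compatible, the path satisfies all the other constraints with positive probability. So $F_v(t)>0$ if and only if $|t|<xg(v)$.

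Take $z=-xg(1/4)$, and take $\sigma$ so small that $g(v_*)>g(1/4)$. Then $F_{1/4}=0$ on $(-\infty,z]$, while $F_{v_*}>0$ on $(-xg(v_*),z)$. The last integral in (B.12) is therefore positive. Since $\mathfrak a$ has a continuous law and $P\{\mathfrak a<x\}>0$, the proposition follows. ∎
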